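\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}

\newcommand{\cat}{\operatorname{cat}}
\newcommand{\secat}{\operatorname{secat}}
\newcommand{\Qsecat}{Q\!\operatorname{secat}}
\newcommand{\Qcat}{Q\!\operatorname{cat}}
\newcommand{\TC}{\operatorname{TC}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\Aa}{\mathbb{A}}

\title{An asymptotic product formula for sectional category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Using valuations on the Lazard ring, we define a family of real-valued lower bounds for the $Q$-sectional category of a fibration over a finite complex. They are additive on products, and their maximum is the growth rate of the sectional category of the powers of the fibration. This determines the Lusternik--Schnirelmann category and the topological complexity of large products of finite complexes up to a sublinear error. As an application, we show that a number $\lambda\geq 6$ is the growth rate of a finite complex if and only if it is right-computable.
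\end{abstract}

\maketitle

\section{Introduction}

The Lusternik--Schnirelmann category $\cat$, the topological complexity $\TC$ and, more generally, the sectional category are subadditive on products. For the category of simply connected rational spaces the situation is understood: K. Hess \cite{Hess} identified it with a module-theoretic invariant, which Y. F\'elix, S. Halperin and J.-M. Lemaire \cite{FHL} proved to be additive. Integrally, the inequality can be strict when one factor is a sphere (N. Iwase \cite{Iwase}) and when the two factors are equal (D. Stanley \cite{Stanley}). The invariant $\Qcat$ of H. Scheerer, D. Stanley and D. Tanr\'e \cite{SST} is additive with respect to spheres \cite{V}. L. Fern\'andez Su\'arez and L. Vandembroucq \cite{FV} extended it to sectional category and observed that $Q\!\TC$ does not have even this property. There remains the problem of finding additive invariants which account for the sectional category of products. It contains the question of M. Farber and J. Oprea \cite{FO} on the growth of the sequential complexities $\TC_r(X)$. Their growth rate can differ from $\cat X$ \cite{FKS}, and it has been studied rationally in \cite{KY}, but we know of no general description of it.

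In this paper we solve the problem asymptotically, for all fibrations over finite complexes and with no hypothesis on the fundamental group. In Section \ref{Def} we attach a real number $\secat_W(p)\leq\Qsecat(p)$ to a fibration $p$ and to a \emph{valuative ring} $W$. This is an even periodic ring spectrum whose $\pi_0$ is a valuation ring over $L[\tau]$, where $L$ is the Lazard ring. We prove in Theorems \ref{additive} and \ref{main} that
$$\secat_W(p\times p')=\secat_W(p)+\secat_W(p'),\qquad
\lim_{r\to\infty}\frac{\secat(p^r)}{r}=\max_W\,\secat_W(p).$$
In particular, for connected finite complexes $X,X_1,\dots,X_l$,
$$\cat(X_1^{r_1}\times\dots\times X_l^{r_l})=\max_W\sum r_i\cat_W(X_i)+o\Big(\sum r_i\Big),\qquad
\lim_{r\to\infty}\frac{\TC_r(X)}{r}=\max_W\,\cat_W(X),$$
and the first formula also holds for $\TC$. We also obtain an exact criterion: $\cat(X^r)=r\cat X$ for all $r$ if and only if $\cat X=\cat_WX$ for some $W$.

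The proof has three steps. The first, in Section \ref{Products}, shows that $\secat(p)$ may be replaced by $\Qsecat(p)$ in the product inequality as soon as the other factor has large sectional category. This makes the problem stable. The other two, in Section \ref{Formula}, pass from the sphere spectrum to complex cobordism by the nilpotence theorem \cite{DHS}, and from complex cobordism to valuation rings by de Jong's alterations. The shape of the result is that of Rees's valuation theorem for powers of ideals \cite{Rees} and of Strassen's asymptotic spectrum \cite{Strassen}. The descent argument is modelled on \cite{Mathew} and \cite[\S 11]{BS}.

In Section \ref{Values} we use the formula to find which numbers are growth rates of \emph{finite} complexes. Above $6$ they are exactly the right-computable reals (Theorem \ref{values}), so a growth rate can be transcendental or non-computable. The construction rests on a valuation for which a prime and Adams's periodicity element have a prescribed real ratio. Right-computable numbers have appeared before as stable commutator lengths \cite{Heuer}.

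All fibrations below have a connected finite CW-complex as base and a non-empty total space of CW homotopy type. Spectra, modules and local systems are taken in the $\infty$-categorical sense.

\section{Valuative sectional category}\label{Def}

\subsection{Euler classes and $Q$-sectional category}
Let $p:E\to B$ be a fibration. We denote by $J_n(p)$ the fibrewise join of $n+1$ copies of $p$ and by $F_n(p)$ its fibre. A point of $J_n(p)$ is a convex combination of points of one fibre, placed in slots numbered $0,\dots,n$. Omitting the last slot gives $J_{n-1}(p)\subset J_n(p)$. By \cite{Schwarz}, $\secat(p)\leq n$ if and only if $J_n(p)$ has a section. We have $\cat X=\secat(P_X)$, where $P_X$ is the path fibration, and $\TC(X)$ is the sectional category of the fibration associated with the diagonal. We write $p^r$ for the $r$-fold product of $p$ and put
$$\lambda(p)=\lim_r\frac{\secat(p^r)}{r}=\inf_r\frac{\secat(p^r)}{r},\qquad \lambda(X)=\lambda(P_X).$$

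We recall that $\Qsecat(p)\leq n$ if $J_n(p)$ acquires a section after an unpointed version of $\Omega^k\Sigma^k$ is applied fibrewise, for some $k$. We need two results from \cite[Theorems 3.5 and 3.12]{FV}:
\begin{itemize}
\item[(Q1)] $\Qsecat(p\times p')\leq\Qsecat(p)+\Qsecat(p')$;
\item[(Q2)] if $\secat(p)\geq3$ and $\dim B\leq2\secat(p)-3$, then $\Qsecat(p)=\secat(p)$.
\end{itemize}

Consider local systems of spectra on $B$, with the fibrewise smash product $\otimes$, the unit $\one$ and the functor of sections $\Gamma$. As $B$ is finite, $\Gamma$ preserves colimits and takes external products $\boxtimes$ to smash products. Let $A=A_p$ be the fibrewise suspension spectrum $\Sigma^\infty_+$ of $p$, and form the cofibre sequence
$$A\xrightarrow{\ \varepsilon\ }\one\xrightarrow{\ e\ }C.$$
The diagonal of $A$ splits $A\otimes\varepsilon$, so $A\otimes e=0$. The fibrewise unreduced suspension of $J_n(p)$ stabilizes to $C^{\otimes(n+1)}$, and its two poles define the Euler class $e^{n+1}:\one\to C^{\otimes(n+1)}$. A section of the $k$-th construction of \cite{FV} is a fibrewise nullhomotopy of the $(k-1)$-fold suspension of this inclusion of the poles. Since $B$ is finite,
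\begin{equation}\label{euler}
\Qsecat(p)\leq n\quad\Longleftrightarrow\quad e^{n+1}=0.
\end{equation}

\subsection{Resolutions}
Sequences $Y_0\to Y_1\to\cdots$ of local systems form a symmetric monoidal category under Day convolution. Its unit is the constant sequence $\one[\tau]$, and $\tau$ denotes the transition map. The associated graded object, $\gr_nY=Y_n/Y_{n-1}$ with $Y_{-1}=0$, is monoidal in $Y$. So is the functor $Y\mapsto\bigoplus Y_n$ to modules over $\Sph[\tau]=\Sigma^\infty_+\mathbb N$, which we suppress from the notation. A sequence with null transition maps is the sum of its terms, with $\tau$ acting through $\Sph[\tau]\to\Sph$, $\tau\mapsto 0$. Tensor products of $\Sph[\tau]$-modules are taken over $\Sph[\tau]$.

\begin{lem}\label{split}
Let $j_i:Y_i\to\one[\tau]$, $1\leq i\leq r$, be maps of sequences or of $\Sph[\tau]$-modules. Suppose that $U$ is an object such that each $U\otimes j_i$ is a split epimorphism whose fibre is annihilated by $\tau^c$. Then the same holds for $U\otimes j_1\otimes\dots\otimes j_r$.
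\end{lem}

\begin{proof}
This map is the composite of the split epimorphisms $U\otimes Y_1\otimes\dots\otimes Y_{i-1}\otimes j_i$. Its fibre is the direct sum of their fibres.
\end{proof}

A \emph{resolution} of $p$ is a map of sequences $\iota:N\to\one[\tau]$ such that
\begin{enumerate}
\item[(i)] every $\gr_nN$ has the form $A\otimes Y$;
\item[(ii)] $A\otimes\iota$ is a split epimorphism whose fibre is annihilated by $\tau$.
\end{enumerate}
Let $Q_p$ be the sequence $C\to C^{\otimes2}\to\cdots$ given by multiplication by $e$, and let $N_p$ be the fibre of the map $\one[\tau]\to Q_p$ with components $e^{n+1}$. Then $\gr_nN_p=A\otimes C^{\otimes n}$, and (ii) follows from $A\otimes e=0$. Thus $N_p$ is a resolution.

\begin{prop}\label{compare}
There are maps in both directions between $N_p\boxtimes N_{p'}$ and $N_{p\times p'}$ over $\one[\tau]$.
\end{prop}

\begin{proof}
Since $A_{p\times p'}=A_p\boxtimes A_{p'}$, Lemma \ref{split} shows that $N_p\boxtimes N_{p'}$ is a resolution of $p\times p'$. So it suffices to show that any resolution $N'$ maps to any other resolution $N$ of the same fibration. Let $Q$ be the cofibre of $N\to\one[\tau]$ and put $Q_{-1}=\one$. By (ii), $A\otimes Q_{n-1}\to A\otimes Q_n$ is null for $n\geq0$.

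We construct compatible nullhomotopies of the maps $N'_n\to\one\to Q_n$. The nullhomotopy in degree $n-1$ makes $N'_n\to Q_{n-1}$ factor through $\gr_nN'=A\otimes Y$. The composite $A\otimes Y\to Q_{n-1}\to Q_n$ factors, by the diagonal of $A$, through $A\otimes Q_{n-1}\to A\otimes Q_n$, so it is null. This gives the nullhomotopy in degree $n$. Hence $N'\to Q$ is null and $N'\to\one[\tau]$ lifts to $N$.
\end{proof}

A \emph{based module} is a pair $(M,x)$, where $M$ is a bounded below $\Sph[\tau]$-module and $x\in\pi_0M[\tau^{-1}]$. Let $U$ be an $E_1$-algebra over $\Sph[\tau]$. An element of $\pi_0(U\otimes M)[\tau^{-1}]$ is \emph{integral} if it comes from $\pi_0(U\otimes M)$, and $x$ is \emph{integral over} $U$ if $1\otimes x$ is integral. This property is preserved by tensor products. Let $n(x)$ be the infimum of the integers $n$ such that $\tau^nx$ is integral over $\Sph[\tau]$, and put
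$$\beta(x)=\lim_r n(x^{\otimes r})/r=\inf_r n(x^{\otimes r})/r .$$

For a fibration $p$ we set $M_p=\Gamma(N_p)$. Since $e$ is nilpotent, $M_p[\tau^{-1}]=\Gamma(\one)[\tau^{\pm1}]$, and we let $x_p$ be the unit of this ring. By \eqref{euler}, $n(x_p)=\Qsecat(p)$. Proposition \ref{compare} gives maps of based modules in both directions between $(M_p\otimes M_{p'},x_p\otimes x_{p'})$ and $(M_{p\times p'},x_{p\times p'})$. In particular
\begin{equation}\label{beta}
\beta(x_p)=\lim_r\Qsecat(p^r)/r.
\end{equation}

\subsection{Definition of $\secat_W$}
Let $R=\bigvee_{i\in\Z}\Sigma^{2i}MU$ be periodic complex cobordism, with its $E_\infty$-structure as a Thom spectrum. Then $\pi_0R=L=\Z[x_1,x_2,\dots]$, where $x_i$ comes from $\pi_{2i}MU$. We put $\Lambda=\pi_0R[\tau]=L[\tau]$.

A \emph{valuative ring} is an $E_1$-algebra $W$ over $R[\tau]$ such that $\pi_1W=0$ and $V=\pi_0W$ is a commutative valuation domain in which $\tau$ is neither zero nor a unit. For $y\in V[\tau^{-1}]$ we put
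$$\nu(y)=\sup\{k/s\mid k\in\Z,\ s\geq1,\ y^s\in\tau^kV\}\in\mathbb R\cup\{\infty\}.$$
Then $\nu(yy')=\nu(y)+\nu(y')$ and $\nu(\tau)=1$. The units of $V[\tau^{-1}]$ are the elements with $\nu<\infty$. Moreover $\nu(y)>0$ implies $y\in V$, which implies $\nu(y)\geq0$. Lemma \ref{realize} will provide many valuative rings.

\begin{defin}
For a based module $(M,x)$ and a valuative ring $W$, let
$$b_W(x)=\inf\{\nu(y)\mid y\in V[\tau^{-1}],\ y\otimes x\text{ is integral}\}.$$
We set $\secat_W(p)=b_W(x_p)$. For the path fibration and the diagonal of $X$ we write $\cat_W(X)$ and $\TC_W(X)$.
\end{defin}

\section{Products}\label{Products}

\subsection{Basic properties}
A map of based modules cannot increase $b_W$. Hence $\secat_W(f^*p)\leq\secat_W(p)$ for a pull-back, and $\secat_W(p')\leq\secat_W(p)$ if $p$ maps to $p'$ over $B$. Restriction to a point gives a map $(M_p,x_p)\to(\Sph[\tau],1)$, so
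$$0\leq\secat_W(p)\leq\Qsecat(p).$$
The next two propositions estimate $\secat_W$ from below and from above.

\begin{prop}\label{lower}
Let $p:E\to S^m$ be a fibration, let $u\in\widetilde W^m(S^m)$ be the generator and let $g\in V$. If $p^*(gu)$ is divisible by $\tau$, then $\secat_W(p)\geq1-\nu(g)$. In particular $\cat_W(S^m)=1$.
\end{prop}

\begin{proof}
Consider the composite $N_p\xrightarrow{\iota}\one[\tau]\xrightarrow{gu}\Sigma^mW\to\Sigma^mW/\tau$, where $W$ is a constant local system. As $W/\tau=W\otimes_{\Sph[\tau]}\Sph$, it is adjoint to a map out of $N_p/\tau=\bigoplus\gr_nN_p$. The map $\iota/\tau$ is $\varepsilon$ on $\gr_0N_p=A$ and zero on the other summands. So the composite is null by hypothesis, and there is $\xi:N_p\to\Sigma^mW$ with $\tau\xi=gu\circ\iota$.

Extend $\xi$ $W$-linearly and take sections. If $y\otimes x_p$ is the image of $\eta\in\pi_0(W\otimes M_p)$, then $\tau\xi(\eta)=ygu$ in $W^m(S^m)[\tau^{-1}]$. Thus $yg\in\tau V$, and $\nu(y)\geq1-\nu(g)$.
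\end{proof}

For a spectrum $D$ and $o\in\pi_0D$, let $\delta_W(o)$ be the infimum of $\nu(y)$ over the $y\in V$ which annihilate the image of $o$ in $\pi_0(W/\tau\wedge D)$. A map of spectra cannot increase $\delta_W$.

\begin{prop}\label{upper}
Let $B=B'\cup e^n$. Suppose that $J_k(p)$ has a section over $B'$, and let $S^{n-1}\to F_k(p)$ be the obstruction to extending it. Let $\omega$ be the stable class of the unreduced suspension of this obstruction. Then $\secat_W(p)\leq k+\delta_W(\omega)$.
\end{prop}

\begin{proof}
Let $b$ be a point of the cell and $D=\Sigma^{-n}C_b^{\otimes(k+1)}$, so that $\omega\in\pi_0D$. The section gives a nullhomotopy of $e^{k+1}$ over $B'$, and the resulting lift of $e^{k+1}$ to $\Gamma(B,B';C^{\otimes(k+1)})=D$ is $\pm\omega$. Since $e$ is null over a point, the sequence $\Gamma(B,B';Q_p)$ has null transition maps. We therefore get an $\Sph[\tau]$-linear map $D\to\Gamma(Q_p)$, with $\tau$ acting trivially on $D$, which takes $\pm\omega$ to the image of $\tau^k\in\pi_0\Gamma(\one)[\tau]$. If $y$ annihilates $\omega$ in $\pi_0(W\otimes D)=\pi_0(W/\tau\wedge D)$, then $y\tau^k$ lifts to $\pi_0(W\otimes M_p)$.
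\end{proof}

\subsection{Additivity}

\begin{thm}\label{additive}
For based modules we have $b_W(x\otimes x')=b_W(x)+b_W(x')$. Consequently
$$\secat_W(p\times p')=\secat_W(p)+\secat_W(p').$$
\end{thm}

\begin{proof}
We have $M\otimes W\otimes M'=F\otimes_WF'$, where $F=M\otimes W$ is a right module and $F'=W\otimes M'$ is a left module. The definition of $b_W$ makes sense for an element of $\pi_0F[\tau^{-1}]$ for any $W$-module $F$. It also makes sense for $x\otimes x'\in\pi_0(F\otimes_WF')[\tau^{-1}]$, with $y$ acting in the middle. Write $F$ and $F'$ as filtered colimits of perfect modules on which $x$ and $x'$ are defined. An element is integral in a filtered colimit if and only if it is integral at some stage. Hence we may assume that $F$ and $F'$ are perfect.

A valuation domain is coherent, and its finitely presented modules are direct sums of cyclic modules. So $F$ is a finite sum of modules $W/f_j$ and of suspensions of such modules, where $W/0$ stands here for $W$. The element $x$ has components $g_j\in(V/f_j)[\tau^{-1}]$ in the unsuspended summands. This group vanishes if $\nu(f_j)<\infty$, and we discard these indices. For the others $f_jV[\tau^{-1}]\subset V$. Thus $\nu(g_j)$ is well defined, and $yg_j$ is integral if and only if a representative of it lies in $V$. It follows that
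$$b_W(x)=-\min_j\nu(g_j).$$
Indeed, if the minimum is finite, the optimal $y$ is the inverse of a $g_j$ which divides all the others. If it is infinite, every $y$ will do.

The same description holds for $F'$. The components of $x\otimes x'$ are the elements $g_jg'_l$ of the localizations of $\pi_0(W/f_j\otimes_WW/f'_l)=V/(f_j,f'_l)$. So the same computation gives $b_W(x\otimes x')=-\min_{j,l}(\nu(g_j)+\nu(g'_l))$, which proves the first claim. The second follows from Proposition \ref{compare}.
\end{proof}

\subsection{Products with a factor of large sectional category}
The inequality $\cat(X\times Y)\leq\Qcat X+\cat Y$ fails in general, as one sees by taking a point for $Y$. We show that it holds when $\cat Y$ is large. Related estimates for highly connected factors appear in \cite{ISS}.

\begin{thm}\label{Qproduct}
For fibrations $p:E\to B$ and $p':E'\to B'$,
$$\secat(p\times p')\leq\Qsecat(p)+\max\{\secat(p'),\ \dim B+3\}.$$
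\end{thm}

\begin{proof}
Let $m$ be the maximum and $n=\Qsecat(p)+m$. The fibration $p\times P_{T^m}$ has sectional category at least $m$, and its base has dimension at most $2m-3$. By (Q1) and (Q2), $B\times T^m$ has an open cover $O_0,\dots,O_n$ with local sections of $p\times P_{T^m}$. After shrinking the cover, we may assume that the sections extend to the closures. They then give bounded continuous lifts $l_i:O_i\to\mathbb R^m$ of the projection to $T^m=\mathbb R^m/\Z^m$.

Let $\widetilde O_i\subset B\times\mathbb R^m$ be the preimage of $O_i$. On it the function $(b,y)\mapsto y-l_i(b,[y])\in\Z^m$ is locally constant. Hence $\widetilde O_i$ is a disjoint union of open sets $O_{i,z}$ whose projections to $\mathbb R^m$ have diameter bounded by a constant $c$.

Let $t:B'\to\Delta^m$ be a partition of unity such that $p'$ has a section over each set $\{t_j>0\}$. Embed $\Delta^m$ in $\mathbb R^m$ as so large a simplex that each subset of diameter at most $c$ lies in the open star of a vertex. The preimage of $O_{i,z}$ under $\mathrm{id}\times t$ is then contained in some $B\times\{t_j>0\}$, so $p\times p'$ has a section over it. Taking the disjoint union over $z$, we obtain sections over the preimages of $\widetilde O_0,\dots,\widetilde O_n$, which cover $B\times B'$.
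\end{proof}

\begin{cor}\label{stable}
We have $\secat(p^r)\leq r\Qsecat(p)+\dim B+3$ for all $r$, and $\lambda(p)=\beta(x_p)$.
\end{cor}

\begin{proof}
The inequality follows by induction on $r$. It gives $\lambda(p)\leq\Qsecat(p)$. Applied to $p^s$, this becomes $\lambda(p)\leq\Qsecat(p^s)/s$. We conclude by \eqref{beta} and $\Qsecat\leq\secat$.
\end{proof}

\section{The asymptotic formula}\label{Formula}

By an \emph{ideal} we mean a class of $\Sph[\tau]$-modules which is closed under suspensions, desuspensions, cofibres, retracts and tensoring with arbitrary modules. We write $\langle U_1,U_2,\dots\rangle$ for the ideal generated by some modules.

\subsection{Descent}
We use the nilpotence theorem in the following form, due to M. Hopkins and J. Smith (see \cite[Theorem 3.30]{Mathew}).

\begin{itemize}
\item[(N)] There is a function $f(n)=o(n)$ with this property. If $Y$ is a connective spectrum and $i\leq n$, every element of $\pi_iY$ of Adams--Novikov filtration at least $f(n)$ is zero. This applies in particular to the image of a composite of $f(n)$ maps which become null after smashing with $MU$.
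\end{itemize}

\noindent The cited statement is $p$-local. The integral one follows because the fibre of $\Sph_{(p)}\to BP$ is $(2p-3)$-connective, so that $1+n/(2p-3)$ is a valid bound at the prime $p$.

\begin{prop}\label{descent}
Let $(M,x)$ be a based module and $b\in\mathbb R$. Let $\Ii$ be the ideal generated by the $E_1$-algebras $U$ such that $\tau^kx^{\otimes s}$ is integral over $U$ for some $k,s$ with $k/s<b$. If $R[\tau]\in\Ii$, then $\beta(x)<b$.
\end{prop}

\begin{proof}
The module $R[\tau]$ lies in the ideal generated by finitely many such algebras $U_i$. By taking tensor powers, we may use the same pair $(k,s)$ for all of them. Replace $(M,x)$ by $(M^{\otimes s},\tau^kx^{\otimes s})$. Now $x$ is integral over each $U_i$, and we must prove that $\beta(x)\leq0$.

Write $x=\tau^{-a}x_0$ with $x_0\in\pi_0M$. Take $a$ so large that $x_0$ is divisible by $\tau^a$ in each $\pi_0(U_i\otimes M)$. Let $j:J\to\Sph[\tau]$ be the fibre of the composite $\Sph[\tau]\xrightarrow{x_0}M\to M/\tau^a$. There is a map $l:J\to M$ with $\tau^al=x_0j$. As $U_i$ is a ring, $U_i\otimes j$ is a split epimorphism. Its fibre is annihilated by $\tau^{2a}$, because $M/\tau^a$ is.

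Let $T_r$ be the cofibre of $j^{\otimes r}$. By Lemma \ref{split}, $\tau^{2a}$ annihilates $U_i\otimes T_r$ for all $r$. The modules $U$ for which a single power of $\tau$ annihilates all the $U\otimes T_r$ form an ideal, which therefore contains $R[\tau]$. So there is $c$, independent of $r$, such that $\tau^c:T_r\to T_r$ is null after smashing with $MU$.

Since $J$ is bounded below, $T_r$ is $(-dr)$-connective for some constant $d$. By (N), $\tau^{n_r}$ annihilates $\pi_0T_r$, where $n_r=cf(dr)=o(r)$. Hence $\tau^{n_r}=j^{\otimes r}(\eta)$ for some $\eta\in\pi_0J^{\otimes r}$. Then $\tau^{ar}l^{\otimes r}(\eta)=\tau^{n_r}x_0^{\otimes r}$, so $\tau^{n_r}x^{\otimes r}$ is integral.
\end{proof}

\subsection{Charts and valuations}
Let $P=R[\tau,t_1,\dots,t_n]=R\wedge\Sigma^\infty_+\mathbb N^{n+1}$. This is an $E_\infty$-ring with even homotopy, and $\pi_0P$ is a domain. For $f\in\pi_0P$ the cofibre $P/f$ admits an $E_1$-$P$-algebra structure (\cite{Angeltveit}, \cite{HW}). A \emph{chart} is an algebra
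$$U=P/f_1\otimes_P\dots\otimes_PP/f_m,\qquad\text{and we put}\qquad\Oo(U)=\pi_0P/(f_1,\dots,f_m).$$
Every element of $(f_1,\dots,f_m)$ acts as zero on the $P$-module $U$. If the sequence is regular, then $\pi_0U=\Oo(U)$ and $\pi_1U=0$. A chart can be \emph{extended} by adding variables and equations, and this gives a map of $E_1$-algebras over $R[\tau]$. We use notations such as $U[t]/(at-b)$ for extensions.

\begin{lem}\label{moves}
Let $U$ be a chart and $a,b\in\pi_0P$.
\begin{enumerate}
\item[(a)] If $ab=0$ in $\Oo(U)$, then $U\in\langle U/a,\,U/b\rangle$.
\item[(b)] $U\in\langle U[t]/(at-b),\,U[t]/(bt-a)\rangle$.
\item[(c)] If $g\in\pi_0P[t]$ is monic of positive degree, then $U\in\langle U[t]/g\rangle$.
\item[(d)] If $U'$ is a chart with a $\Lambda$-algebra map $\Oo(U')\to\Oo(U)$, then $U\in\langle U'\rangle$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The module $U$ is a retract of $U/ab$, which is an extension of $U/a$ and $U/b$.

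(b) For $I\subset\Z$ let $Y_I=\bigoplus_{j\in I}Ut^j$. Multiplication by $at-b$ gives maps
$$Y_{\geq0}\to Y_{\geq0},\qquad Y_{<0}\to Y_{\leq0},\qquad Y_\Z\to Y_\Z.$$
The first two cofibres are the two modules in the statement, the second with variable $t^{-1}$. The third is the telescope of $t$ on the first, so it lies in the same ideal. The sum of the first two cofibres maps to the third with fibre $Ut^0$.

(c) The module $U[t]/g$ is a sum of $\deg g$ copies of $U$.

(d) Let $t'_i$ and $f'_l$ be the variables and equations of $U'$. Let $h_i\in\pi_0P$ represent the image of $t'_i$. The chart $U_1=U[t']/(t'_i-h_i)$ is equivalent to $U$ as a module. The $f'_l$ vanish in $\Oo(U_1)$, so $U_1$ is a retract of $U_1/(f'_l)$. The latter is obtained by finitely many cofibres from $U'[t_1,\dots,t_n]\in\langle U'\rangle$.
\end{proof}

We call a valuation domain \emph{closed} if it is countable and its fraction field is algebraically closed.

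\begin{lem}\label{chain}
Let $\Ii$ be an ideal which does not contain $R[\tau]$. Then there is a closed valuation domain $V$ over $\Lambda$ such that no chart $U'$ with a $\Lambda$-algebra map $\Oo(U')\to V$ belongs to $\Ii$.
\end{lem}

\begin{proof}
By Lemma \ref{moves}(a)--(c), a chart outside $\Ii$ has extensions outside $\Ii$ which accomplish any one of the following tasks:
\begin{itemize}
\item given $a,b$ with $ab=0$, make one of them zero;
\item given $a,b$, make one of them divide the other;
\item give a root to a monic polynomial.
\end{itemize}
All the rings $\Oo(U)$ are countable. So we can construct successive extensions $U_0=R[\tau],U_1,U_2,\dots$ outside $\Ii$ such that every task which arises at some stage is accomplished at a later one. No $\Oo(U_n)$ is zero, because $0\in\Ii$. Hence $V=\operatorname{colim}\Oo(U_n)$ is a closed valuation domain.

A map $\Oo(U')\to V$ factors through some $\Oo(U_n)$, since $\Oo(U')$ is finitely presented over $\Lambda$. By Lemma \ref{moves}(d), $U'\in\Ii$ would imply $U_n\in\Ii$.
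\end{proof}

We have no control over the homotopy groups of the charts in this proof, so we realize $V$ in a different way. We use de Jong's theorem \cite[Theorems 4.1 and 8.2]{deJong}: for a domain $D$ of finite type over $\Z$ there is a proper surjection $Y\to\operatorname{Spec}D$ with $Y$ regular. The algebraic part of the next proof is known; see \cite{AD}.

\begin{lem}\label{realize}
Let $V$ be a closed valuation domain over $\Lambda$. There is a sequence of successive extensions of charts $U_n$, with compatible maps $\Oo(U_n)\to V$, whose colimit $W$ satisfies $\pi_0W=V$ and $\pi_1W=0$.
\end{lem}

\begin{proof}
Enumerate $V=\{c_1,c_2,\dots\}$. We construct regular rings $B_n$ of finite type over $\Z$, with maps to $V$, starting from $B_0=\Z[\tau]$. Put $B=B_{n-1}[x_n]$, and let $D\subset V$ be generated by $c_n$ and the image of $B$. Choose $Y\to\operatorname{Spec}D$ as above.

The generic point of $\operatorname{Spec}V$ lifts to $Y$, because the fraction field is algebraically closed. By properness, so does $\operatorname{Spec}V$. Its image lies in any affine neighbourhood $\operatorname{Spec}B_n$ of the image of the closed point. A closed immersion of regular schemes is locally defined by a regular sequence. So we can choose the neighbourhood so that $B_n$ is the quotient of a polynomial ring over $B$ by a regular sequence. Here an element $h$ is inverted by means of an equation $hs-1$.

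Lifting these equations, we get successive extensions $U_n$, defined by regular sequences, with $\Oo(U_n)=B_n[x_{n+1},x_{n+2},\dots]$. The map $B_{n-1}\to B_n$ factors through $D\subset V$, and $c_n\in D$. Hence $\operatorname{colim}\Oo(U_n)=\operatorname{colim}B_n=V$.
\end{proof}

\subsection{The formula and its consequences}

\begin{thm}\label{main}
For every fibration $p$ over a connected finite complex,
$$\lim_{r\to\infty}\frac{\secat(p^r)}{r}=\max_W\,\secat_W(p),$$
where $W$ ranges over the valuative rings.
\end{thm}

\begin{proof}
Put $x=x_p$ and $\beta=\beta(x)$, which is $\lambda(p)$ by Corollary \ref{stable}. By Theorem \ref{additive}, $r\secat_W(p)\leq\secat(p^r)$, so $\secat_W(p)\leq\beta$ for all $W$.

Let $\Ii$ be the ideal of Proposition \ref{descent} for $b=\beta$. By that proposition it does not contain $R[\tau]$. Let $V$ be given by Lemma \ref{chain}, and let $W=\operatorname{colim}U_n$ be given by Lemma \ref{realize}. If $k/s<\beta$, then $\tau^kx^{\otimes s}$ is not integral over $W$. Otherwise it would be integral over some $U_n$, and this chart would belong to $\Ii$, contrary to the choice of $V$.

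In particular $\tau$ is neither zero nor a unit in $V$, since in those cases every element is integral. So $W$ is a valuative ring. Suppose that $b_W(x)<k/s<\beta$. By Theorem \ref{additive} there is $y$ with $\nu(y)<k$ such that $y\otimes x^{\otimes s}$ is integral. Then $\tau^k\in Vy$, so $\tau^kx^{\otimes s}$ is integral over $W$, a contradiction. Hence $b_W(x)=\beta$.
\end{proof}

\begin{cor}\label{multi}
For fibrations $p_1,\dots,p_l$, as $n=\sum r_i\to\infty$,
$$0\leq\secat(p_1^{r_1}\times\dots\times p_l^{r_l})-\max_W\sum r_i\secat_W(p_i)=o(n).$$
This applies in particular to $\cat$ and $\TC$ of products of connected finite complexes.
\end{cor}

\begin{proof}
The lower bound is Theorem \ref{additive}. Fix $N$, and for $n\geq N$ put $t=\lfloor n/N\rfloor$ and $s_i=\lfloor r_i/t\rfloor\leq2N$. Our fibration is the product of $(\prod p_i^{s_i})^t$ and at most $lt$ further factors $p_i$. Only finitely many tuples $(s_i)$ occur. So Theorem \ref{main} bounds the difference by $o(n)+(ln/N)\max_i\secat(p_i)$, and $N$ is arbitrary.
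\end{proof}

\begin{cor}\label{growth}
For a connected finite complex $X$,
$$\lim_r\frac{\TC_r(X)}{r}=\lambda(X)=\max_W\,\cat_W(X).$$
\end{cor}

\begin{proof}
We have $\cat(X^{r-1})\leq\TC_r(X)\leq\cat(X^r)$ by \cite{BGRT}.
\end{proof}

\begin{cor}\label{criterion}
Let $X_1,\dots,X_l$ be connected finite complexes. The equality $\cat(\prod X_i^{r_i})=\sum r_i\cat X_i$ holds for all $(r_i)$ if and only if there is a valuative ring $W$ with $\cat X_i=\cat_WX_i$ for all $i$. The same is true for $\TC$.
\end{cor}

\begin{proof}
Sufficiency follows from additivity. For necessity, apply Theorem \ref{main} to $\prod X_i$. It gives $W$ with $\sum\cat_WX_i=\sum\cat X_i$, and $\cat_WX_i\leq\cat X_i$ for each $i$. The argument for $\TC$ is the same.
\end{proof}

\section{Growth rates of finite complexes}\label{Values}

A real number is \emph{right-computable} if the set of larger rational numbers is recursively enumerable.

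\begin{thm}\label{values}
For every connected finite complex $X$, the number $\lambda(X)$ is right-computable. Conversely, every right-computable number $\lambda\geq6$ is $\lambda(X)$ for some connected finite complex $X$.
\end{thm}

The first claim is elementary. After triangulating $X$, an inequality $\cat(X^r)\leq n$ has a finite certificate: a cover of a subdivision by $n+1$ subcomplexes, together with simplicial nullhomotopies of their inclusions. So these inequalities can be enumerated, and $\lambda(X)$ is the infimum of the corresponding ratios $n/r$.

For the converse, tori give the integers. We therefore fix a right-computable $\delta\in(0,1)$ and an integer $k\geq6$, and construct $X$ with $\lambda(X)=k+\delta$.

\subsection{From maps to spaces}

\begin{prop}\label{gadget}
Let $Z$ be a connected finite complex with $\cat Z\leq k-2$. Let $a:S^m\to Z$, $m\geq2$, be a cellular pointed map, with adjoint $\tilde a:S^{m-1}\to\Omega Z$. Let $X$ be obtained by attaching $S^m\times T^k$ to $Z$ by $a$ along $S^m\times\ast$. Then, for every $W$,
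$$k+\secat_W(a^*P_Z)\leq\cat_W(X)\leq k+\delta_W(\tilde a),$$
where $\tilde a$ is regarded as a stable class.
\end{prop}

\begin{proof}
Put $p_1=a^*P_Z$ and $p_2=P_{T^k}$. There is a map $X\to Z\times T^k$ which restricts to $a\times\mathrm{id}$ on $S^m\times T^k$. So the pull-back of $P_X$ to $S^m\times T^k$ maps to $p_1\times p_2$. The lower bound follows from Theorem \ref{additive} and $\cat_W(S^1)=1$. There is also a map from $p_1\times p_2$ to this pull-back: first follow the path in the torus, then the path in $Z$.

For the upper bound we use the product construction for Hopf invariants of \cite{GGV}. A section of $J_{j-1}$ over the boundary of a cell extends over the cell in $J_j$, by coning towards a point in the last slot. This gives a section $s_1$ of $J_1(p_1)$ and a section $s_2$ of $J_k(p_2)$. The first lies in $J_0$ over the base point, and on the top cell it is the cone on $\pm\tilde a$. The second lies in $J_j$ over the $j$-skeleton, and on the top cell it is the cone on some map $h:S^{k-1}\to F_{k-1}(p_2)$.

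The standard triangulation of a product of two simplices, with the vertex $(i,j)$ assigned to slot $i+j$, defines compatible maps
$$\Psi:J_i(p_1)\times J_j(p_2)\to J_{i+j}(p_1\times p_2).$$
The section $s=\Psi(s_1\times s_2)$ lies in $J_k$ outside the top cell of $S^m\times T^k$, and in $J_1$ over $S^m\times\ast$. Write $F=F_0(p_1)$ and $F'=F_{k-1}(p_2)$. On the boundary of the top cell, $s$ is up to sign the composite
$$S^{m-1}*S^{k-1}\xrightarrow{\ \tilde a*h\ }F*F'=(CF\times F')\cup(F\times CF')\xrightarrow{\ \Psi\ }F_k(p_1\times p_2).$$
This factors through $\tilde a*\mathrm{id}=\Sigma^k\tilde a$.

We transport $s$ to a section of $J_k(P_X)$. Since $\cat Z\leq k-2$, there is a section of $J_k(P_X)$ over $Z$ which uses only the slots $2,\dots,k$. Over $S^m\times\ast$ it is linearly homotopic to $s$, which uses only the slots $0$ and $1$ there. After a homotopy of $s$, the two sections glue to a section over the complement in $X$ of the top cell of $S^m\times T^k$. Its obstruction still factors through $\Sigma^k\tilde a$, and Proposition \ref{upper} applies.
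\end{proof}

\subsection{A finitely presented group}
Let $h$ be the least integer greater than $2/(1-\delta)$, and put $\theta=h(1-\delta)/2$. Then
$$1<\theta<2,\qquad\delta=1-2\theta/h,$$
and the set of rational numbers smaller than $\theta$ is recursively enumerable.

Let $F\subset K$ be the free groups on $\{g_1,g_2\}$ and on $\{\gamma,g_1,g_2\}$. For a positive word $w=g_{i_1}\cdots g_{i_n}$, possibly empty, put $|w|=n$ and $E(w)=i_1+\dots+i_n$. We call $w$ \emph{admissible} if $E(u)<\theta|u|$ for all its non-empty prefixes $u$. The admissible words form a recursively enumerable set.

Put $\gamma_w=w^{-1}\gamma w$. For $i=1,2$, let $H_i\subset K$ be generated by the $\gamma_w$ such that $wg_i$ is admissible, and let $K_i$ be a copy of $K$. The amalgam
$$G_0=K_1*_{H_1}K*_{H_2}K_2$$
is finitely generated and has a recursively enumerable set of relations. By Higman's theorem \cite{Higman} it embeds in a finitely presented group $G$.

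\begin{lem}\label{function}
Let $V$ be a domain of characteristic zero, and let $v\in V$ be such that $3^{E(w)}$ divides $v^{|w|}$ for all admissible $w$. Then there is a function $\varphi:G\to V$ with $\varphi(\gamma)-\varphi(1)=1$ such that, for $i=1,2$, the function
$$D_i\varphi:c\mapsto v\varphi(c)-3^i\varphi(cg_i)$$
is invariant under right multiplication by $K_i$.
\end{lem}

\begin{proof}
The kernel $K'$ of the retraction $K\to F$ killing $\gamma$ is free on the $\gamma_w$, $w\in F$. Let $\chi:K'\to V$ be the homomorphism which sends $\gamma_w$ to $v^{|w|}/3^{E(w)}$ if $w$ is admissible, and to $0$ otherwise. Define $\varphi(uc)=\chi(c)$ for $u\in F$ and $c\in K'$. Then $\varphi(\gamma)-\varphi(1)=1$ and
$$D_i\varphi(uc)=v\chi(c)-3^i\chi(g_i^{-1}cg_i).$$
The right-hand side is a homomorphism in $c$. It vanishes on the generators of $H_i$, because $g_i^{-1}\gamma_wg_i=\gamma_{wg_i}$. So $D_i\varphi$ is right $H_i$-invariant on $K$.

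Let $K$ act on $K\times\mathbb N$ by right multiplication on the first factor. Each subset $cH_i\times\mathbb N$ is a free $H_i$-set with countably infinitely many orbits, so it is isomorphic to $K_i\times\mathbb N$. The action of $H_i$ thus extends to an action of $K_i$ which preserves these subsets. We obtain an action of $G_0$. For $c\in G_0$, let $\sigma(c)\in K$ be the first coordinate of $(1,0)\cdot c$. Then $\sigma$ is the identity on $K$, $\sigma(cg_i)=\sigma(c)g_i$, and $\sigma(cK_i)\subset\sigma(c)H_i$. Hence $\varphi\sigma$ has the required properties on $G_0$. We extend it by zero to $G$.
\end{proof}

\subsection{The construction}
Let $\MM$ be the Moore spectrum $\Sph/3^h$. Let $\alpha:\Sigma^d\MM\to\MM$, with $d>0$ even, be a map inducing an isomorphism in complex $K$-theory \cite{Adams}. On $R_0\MM=L/3^h$ it acts as multiplication by a homogeneous element $v\in L$ of positive degree. This element is not divisible by $3$, since $\alpha$ is not nilpotent in $K$-theory.

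Let $Z_0$ be the product of $S^{d+1}$ and a finite $2$-complex with fundamental group $G$. Put $\Aa=\Sigma^\infty_+\Omega Z_0$. We have $\pi_0\Aa=\Z[G]$, and the sphere gives a class $t\in\pi_d\Aa$ which commutes with $G$. For $i=1,2$ and each of the three generators $\kappa$ of $K_i$, consider
$$\rho_{i,\kappa}=(\kappa-1)\wedge\alpha-3^i(\kappa-1)g_it\wedge\mathrm{id}:\ \Sigma^d\MM\to\Aa\wedge\MM.$$
Let $D$ be the cofibre of the $\Aa$-linear extension $\bigoplus\Sigma^d\Aa\wedge\MM\to\Aa\wedge\MM$ of these six maps. Let $o\in\pi_{2d}D$ be the image of the restriction of $(\gamma-1)\wedge\alpha^2$ to the bottom cell. All degrees involved are even, and we use periodicity to move the $R$-homology classes to degree $0$.

\begin{lem}\label{up}
For every valuative ring $W$ we have $\delta_W(o)\leq\delta$.
\end{lem}

\begin{proof}
Let $z$ be the bottom class of $\Aa\wedge\MM$. In the $V$-module $\pi_0(W/\tau\wedge D)$ we have
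$$t^nc(\kappa-1)(v-3^ig_it)z=0$$
for all $n\geq0$ and $c\in G$ when $\kappa$ is a generator of $K_i$, and therefore for all $\kappa\in K_i$. Put $z_w=t^{|w|}(\gamma-1)wz$. Since $(\gamma-1)w=w(\gamma_w-1)$, we obtain
\begin{equation}\label{string}
vz_w=3^iz_{wg_i}\qquad\text{if $wg_i$ is admissible.}
\end{equation}
Moreover $o=v^2z_\emptyset$. All the $z_w$ are annihilated by a generator $\sigma$ of the ideal $(3^h,\tau)$ of $V$, and $\nu(\sigma)=\min\{h\nu(3),1\}$.

Suppose first that $\nu(v)\geq\theta\nu(3)$. If $\sigma$ divides $v^2$, then $o=0$. Otherwise $\sigma/v^2\in V$ annihilates $o$, and
$$\nu(\sigma/v^2)\leq\nu(\sigma)-2\theta\nu(3)\leq(1-2\theta/h)\nu(\sigma)\leq\delta.$$

Suppose now that $\nu(v)<\theta\nu(3)$. Choose $\theta'\in(1,\theta)$ with $\nu(v)<\theta'\nu(3)$, and put $E_n=\lfloor\theta'n\rfloor$. The differences $E_{n+1}-E_n$ are $1$ or $2$, so there are admissible words $w_n$, each a prefix of the next, with $|w_n|=n$ and $E(w_n)=E_n$. Put $\mu_n=3^{E_n}v^{2-n}\in V[\tau^{-1}]$. As $E_n\geq\theta'(n-1)$, we have $\mu_n/v\in V$ for all $n\geq0$, and $\nu(\mu_n)\to\infty$. Multiplying \eqref{string} by $\mu_n/v$ gives $\mu_nz_{w_n}=\mu_{n+1}z_{w_{n+1}}$. Hence $o=\mu_nz_{w_n}$ for all $n$. For large $n$, $\tau$ divides $\mu_n$, so $o=0$.
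\end{proof}

\begin{lem}\label{down}
There are a valuative ring $W$, with $\tau=3^h$ in $V$ and $\nu(v)=\theta/h$, and a map $D\to W\wedge\MM$ which takes $o$ to $v^2\in V/3^h$.
\end{lem}

\begin{proof}
Give $\mathbb Q(y)$ the Gauss extension of the $3$-adic valuation with $\nu(3)=1/h$ and $\nu(y)=\theta/h$. Let $V$ be the valuation ring of an extension of it to the algebraic closure. The residue field is infinite of characteristic $3$, and $v$ is a non-zero polynomial modulo $3$. So there are $c_i\in V$ such that $v(c_1,c_2,\dots)$ is a unit. Define $\Lambda\to V$ by $\tau\mapsto3^h$ and $x_i\mapsto(y^{2/d})^ic_i$. By homogeneity $\nu(v)=\theta/h$. Let $W$ be given by Lemma \ref{realize} and $\varphi$ by Lemma \ref{function}.

The ring $\Aa$ maps to $\Aa'=\Sigma^\infty_+(G\times\Omega S^{d+1})$, which is a wedge of even spheres indexed by the monomials $ct^n$. Accordingly $D$ maps to the cofibre $D'$ of $\bigoplus\Sigma^d\Aa'\wedge\MM\to\Aa'\wedge\MM$. Define $\Aa'\to W$ by $ct^n\mapsto\varphi(c)$ and smash it with $\MM$.

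The resulting map to $W\wedge\MM$ is null on $\bigoplus\Sigma^d\Aa'\wedge\MM$. Indeed, the latter is a wedge of even suspensions of $\MM$ and $\pi_1(W\wedge\MM)=0$, so it suffices to check the bottom cells. These are sent to $D_i\varphi(c\kappa)-D_i\varphi(c)=0$. The map therefore extends to $D'$, and it takes $o$ to $v^2(\varphi(\gamma)-\varphi(1))=v^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{values}]
Let $Y_N$ be the Moore space with suspension spectrum $\Sigma^N\MM$. The homotopy fibre of the projection $Z_0\vee Y_N\to Z_0$ is $(\Omega Z_0)_+\wedge Y_N$. For large $N$, the Freudenthal theorem realizes the $\rho_{i,\kappa}$ by maps from $Y_{N+d}$ to this fibre. Attaching six cones along them gives a finite complex over $Z_0$, with a section, whose homotopy fibre $\Phi'$ satisfies $\Sigma^\infty\Phi'=\Sigma^ND$. For large $N$, the class $o$ is represented by a map $a':S^{N+2d}\to\Phi'$.

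Let $Z\to Z_0$ be the fibrewise suspension of this complex. It is obtained by attaching cones to $Z_0\vee Y_{N+1}$, so $\cat Z\leq\cat Z_0+1\leq4\leq k-2$. Its fibre is $\Phi=\Sigma\Phi'$. Let $a:S^m\to\Phi\to Z$ be given by $\Sigma a'$, and let $X$ be as in Proposition \ref{gadget}.

The adjoint $\tilde a$ factors as $S^{m-1}\xrightarrow{a'}\Phi'\to\Omega Z$. By Proposition \ref{gadget} and Lemma \ref{up}, $\cat_W(X)\leq k+\delta$ for every $W$.

Now take $W$ as in Lemma \ref{down}, and let $E$ be the total space of $a^*P_Z$. The composite $E\to S^m\to\Phi$ becomes null in $Z$, so it factors through the connecting map $\Omega Z_0\to\Phi$. This map is null, since $Z\to Z_0$ has a section. Lemma \ref{down} gives a reduced $(W\wedge\MM)$-cohomology class of $\Phi$ whose restriction to $S^m$ is $v^2u$ modulo $3^h$. Hence the pull-back of $v^2u$ to $E$ is divisible by $3^h=\tau$. By Propositions \ref{lower} and \ref{gadget},
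$$\cat_W(X)\geq k+1-2\theta/h=k+\delta.$$
Theorem \ref{main} now gives $\lambda(X)=k+\delta$.
\end{proof}

\subsection{Examples and observations}

\begin{enumerate}
\item There is a finite complex with $\TC_r(X)\sim2\pi r$. There is also one whose growth rate is not computable: take $\lambda=7-\sum_{n\in S}2^{-n}$, where $S$ is a recursively enumerable, non-recursive set of positive integers. The conjectures of \cite{FO} and \cite{FKS} on the generating function of $\TC_r$ would force the growth rate to be an integer.

\item Let $X=S^3\cup e^7$, with the cell attached by the Blakers--Massey element. Here $\cat X=2$, and $Q\!\TC(X)=\TC(X)=3$ by \cite{FV}. The fibration $J_1(P_X)$ has a section over $S^3$. Its stable obstruction lies in $\pi_7$ of the suspension spectrum of $\Sigma\Omega X\wedge\Sigma\Omega X$, which has one cell of dimension $6$ and the others of dimension at least $8$. The obstruction is thus a multiple of $\eta$ and vanishes in $MU$-homology. By Proposition \ref{upper}, $\cat_W(X)\leq1$ for all $W$. Since $\cat(X^r)\geq r$ by the cup-length, we get $\TC_r(X)=r+o(r)$.

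\item The constant $\Qsecat(p)$ in Theorem \ref{Qproduct} cannot be lowered. The generator $u$ of the first stable cohomotopy group of $S^1$ factors through the Euler class of $P_{S^1}$. So the $(n+1)$-st power of the Euler class of $p\times P_{S^1}$ maps to $e^n\times u$, which is non-zero if $e^n$ is. By \eqref{euler} and induction, $\secat(p\times P_{T^m})\geq\Qsecat(p)+m$ for all $m$.
\end{enumerate}

We have not tried to optimize the bound $6$ in Theorem \ref{values}, but our construction cannot do without the fundamental group.

\medskip
\noindent\textit{Question.} Can $\lambda(X)$ be irrational for a simply connected finite complex $X$?

\end{document}
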